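\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{proof}
\usepackage[hidelinks]{hyperref}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\weak}{\mathsf{W}}
\newcommand{\rcontr}{\mathsf{C^\rightarrow}}
\newcommand{\lcontr}{\mathsf{C^\leftarrow}}
\newcommand{\rmove}{\mathsf{M^\rightarrow}}
\newcommand{\lmove}{\mathsf{M^\leftarrow}}
\newcommand{\leftimp}{\rightarrowtail}
\newcommand{\rightimp}{\twoheadrightarrow}
\newcommand{\fuse}{\bullet}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\one}{\mb{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\FV}{\mathsf{F}}
\newcommand{\Vis}{\mathsf{V}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Prec}{\mathsf{Prec}}

\title{The Complexity of Proof Checking in Ordered Adjoint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Proof Checking in Ordered Adjoint Logic}
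\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Ordered adjoint logic combines modes that differ in whether they admit
  weakening, left or right contraction, and left or right mobility.  Roshal and
  Pfenning proved that its natural deduction proofs can be checked when the
  structural rules are left implicit, and asked for an efficient algorithm.  We
  determine the complexity of this problem for every finite preorder of modes.
  It takes polynomial time if every mode has a primitive or derivable mobility
  rule, and is NP-complete otherwise.  For proofs without positive eliminations
  it takes polynomial time unless some mode admits both contractions and nothing
  else, in which case it is again NP-complete.

  We also give an algorithm that runs in time $2^{O(w \log w)} n^{O(1)}$ when
  each subproof uses at most $w$ hypotheses that are not fully mobile.  Under
  the Exponential Time Hypothesis, this dependence on $w$ is optimal in every
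  NP-complete case.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The order of hypotheses has played a role in logic since Lambek's syntactic
calculus~\cite{Lambek58}.  Linear logic~\cite{Girard87} showed how a modality can
restore missing structural rules, and Polakow and Pfenning~\cite{Polakow99} used
this idea to place ordered, linear, and unrestricted hypotheses in one system of
natural deduction.  Kanovich et al.~\cite{Kanovich19} extended the Lambek
calculus with a whole family of such modalities.  In a separate line of work,
Benton's LNL~\cite{Benton94} led to \emph{adjoint
logic}~\cite{Reed09,Pruiksma18}, where each proposition has a mode that
determines its structural properties.  Jang et al.~\cite{Jang24} gave adjoint
logic a natural deduction system and a type-checking algorithm.

Roshal and Pfenning~\cite{Roshal26} joined these lines in \emph{ordered adjoint
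logic}, where both contraction and mobility come in a left and a right form.  A
program does not record where structural rules are used, so a type checker has
to reconstruct them.  Roshal and Pfenning prove that this problem is decidable.
Their procedure lists all the possible contexts of each subproof, and there are
at least $j!$ of these even for the introduction of $\one$ when $j$ hypotheses
can be weakened.  They leave an efficient algorithm to future work.  We are not
aware of any subsequent bound on the complexity of the problem.

In this paper we replace decidability with an exact classification
(Theorem~\ref{thm:main}).  Proof checking is always in NP.  It takes polynomial
time when every mode is mobile in at least one direction.  A single immobile
mode makes it NP-complete, already for closed proofs that use only $\one$ and
$\oplus$.  This includes plain ordered logic, with no structural rules at all.
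If positive eliminations are excluded, the boundary moves: the problem takes
polynomial time, even with immobile and one-sided modes, unless some mode has
exactly the two contraction rules.  In that case it is NP-complete again.

Thus no complete checker runs in polynomial time unless
$\mathrm{P} = \mathrm{NP}$.  We show that the cost can nevertheless be confined
to one parameter.  If no subproof uses more than $w$ hypotheses that lack full
mobility, then an input of size $n$ can be checked in time
$2^{O(w \log w)} n^{O(1)}$.  In each hard case, a running time of
$2^{o(w \log w)} n^{O(1)}$ would refute the Exponential Time Hypothesis (ETH).

We recall the calculus in Section~\ref{sec:nd}.  In Section~\ref{sec:reduction}
we characterize the combined effect of the structural rules and obtain a
linear-time test for it.  Section~\ref{sec:algorithms} develops the checking
algorithms.  Section~\ref{sec:lower} proves the lower bounds and concludes with
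the classification.

\section{Ordered Adjoint Natural Deduction}
\label{sec:nd}

We work with the natural deduction system of~\cite[Sect.~3.1]{Roshal26}, in
which $\oplus$ and $\with$ are binary.  A \emph{mode theory} is a finite preorder
of modes with sets
$\sigma(m) \subseteq \{\weak, \lcontr, \rcontr, \lmove, \rmove\}$ such that
$k \geq m$ implies $\sigma(k) \supseteq \sigma(m)$.  The propositions of mode $m$
are as follows, where $k \geq m \geq l$.
\[
  \begin{array}{lcl}
    A_m, B_m & ::= & P_m \mid A_m \leftimp B_m \mid A_m \rightimp B_m
                     \mid A_m \with B_m \mid \up^m_l A_l \\
             & \mid & \one_m \mid A_m \fuse B_m \mid A_m \oplus B_m \mid \down^k_m A_k
  \end{array}
\]
Each variable $x$ labels a proposition, and we write $\sigma(x)$ for the
structural properties of its mode.

\subsection{Structural Rules}

A \emph{context} $\Omega$ is a word of variables, and $|\Omega|$ is the set of
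variables in it.  It is \emph{normal} if no variable is repeated.  An
\emph{ordering} of a set $X$ is a normal context $\Theta$ with $|\Theta| = X$.
We write $x <_\Theta y$ if $x$ precedes $y$ in $\Theta$, and $\Theta|_X$ for the
result of deleting the variables outside $X$.  Subwords need not be contiguous.

Read from premise to conclusion, the structural rules rewrite contexts as
follows.  Here $V$ is the set of variables available for weakening.
\[
  \begin{array}{rcl@{\qquad}l}
    \Omega_L\,\Omega_R & \longrightarrow & \Omega_L\,x\,\Omega_R
      & \weak \in \sigma(x),\ x \in V \\
    \Omega_L\,x\,\Omega_M\,x\,\Omega_R & \longrightarrow & \Omega_L\,x\,\Omega_M\,\Omega_R
      & \lcontr \in \sigma(x) \\
    \Omega_L\,x\,\Omega_M\,x\,\Omega_R & \longrightarrow & \Omega_L\,\Omega_M\,x\,\Omega_R
      & \rcontr \in \sigma(x) \\
    \Omega_L\,\Omega_M\,x\,\Omega_R & \longrightarrow & \Omega_L\,x\,\Omega_M\,\Omega_R
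      & \lmove \in \sigma(x) \\
    \Omega_L\,x\,\Omega_M\,\Omega_R & \longrightarrow & \Omega_L\,\Omega_M\,x\,\Omega_R
      & \rmove \in \sigma(x)
  \end{array}
\]
We say that $\Omega$ \emph{reduces} to $\Omega'$, written
$\Omega \gg_V \Omega'$, if zero or more steps lead from $\Omega$ to $\Omega'$.

Some rules are derivable from others~\cite{Kanovich19,Roshal26}.  A variable of
$V$ can be moved by adding a copy and contracting into that copy.  Also, once
two copies have been moved next to each other, the two contractions agree.  We
therefore close each $\sigma(m)$ under the implications
\begin{equation}
  \label{eq:closure}
  \begin{array}{l@{\qquad}l}
    \weak, \lcontr \Rightarrow \lmove & \lcontr, \rmove \Rightarrow \rcontr \\
    \weak, \rcontr \Rightarrow \rmove & \rcontr, \lmove \Rightarrow \lcontr
  \end{array}
\end{equation}
This preserves monotonicity and does not change $\gg_V$ on contexts over $V$,
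which are the only ones that arise in derivations.  From now on all mode theories
are closed in this way.

A mode or variable is \emph{mobile} if it admits at least one of $\lmove$ and
$\rmove$, \emph{fully mobile} if it admits both, and \emph{immobile} if it admits
neither.  It is \emph{bicontractive} if its set of properties is exactly
$\{\lcontr, \rcontr\}$.

\subsection{Logical Rules}

A \emph{skeleton} is a tree of logical inferences that records propositions and
variables, but no ordered contexts and no structural rules.  We write skeletons
as typed terms.  Each subterm $e$ has a proposition, whose mode we call the mode
of $e$, and a set of variables in scope.  Binders introduce variables that are
not already in scope.  We write $\FV(e)$ for the free variables of $e$, and
$\Vis(e)$ for the variables in scope whose mode is at least that of $e$.

The judgment $e \dashv \Omega$ says that $e$ can be completed to a derivation
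with output context $\Omega$.  Figure~\ref{fig:rules} gives its rules, grouped by
their action on contexts.
\begin{itemize}
\item The rule $\ms{unary}$ covers ${\oplus}I_i$, ${\with}E_i$, $\down I$,
  $\up I$, and $\up E$.  For $\up I$ it has the side condition
  $|\Omega| \subseteq \Vis(\ms{op}\,e)$.
\item The rule $\ms{concat}$ covers ${\fuse}I$, where we write $(e_1,e_2)$, as
  well as ${\rightimp}E$, where $e_1$ is the function, and ${\leftimp}E$, where
  $e_2$ is the function.
\item The rule $\ms{match}$ covers the \emph{positive eliminations}.  Each $p_i$
  is the word of variables bound in branch $i$.  It is empty for $\one E$, has
  one variable for $\down E$, and has two for ${\fuse}E$.  These rules have one
  branch, while ${\oplus}E$ has two, each binding one variable.  In a skeleton,
  the mode $m$ of the scrutinee $s$ must be at least the mode $r$ of the
  conclusion.  The branches have mode $r$, and the variables of $p_i$ have modes
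  at least $m$.
\end{itemize}

\begin{figure}[t]
\[
\begin{array}{c}
  \infer[\ms{hyp}]{x \dashv x}{}
  \hspace{2em}
  \infer[\one I]{() \dashv \cdot}{}
  \hspace{2em}
  \infer[\ms{unary}]{\ms{op}\,e \dashv \Omega}{e \dashv \Omega}
  \\[1em]
  \infer[\ms{concat}]{e_1 * e_2 \dashv \Omega_1\,\Omega_2}
    {e_1 \dashv \Omega_1 & e_2 \dashv \Omega_2}
  \hspace{2em}
  \infer[{\with}I]{\langle e_1, e_2\rangle \dashv \Omega}
    {e_1 \dashv \Omega & e_2 \dashv \Omega}
  \\[1em]
  \infer[{\rightimp}I]{\lambda^{\rightarrow} x.\,e \dashv \Omega}
    {e \dashv \Omega\,x & x \notin |\Omega|}
  \hspace{2em}
  \infer[{\leftimp}I]{\lambda^{\leftarrow} x.\,e \dashv \Omega}
    {e \dashv x\,\Omega & x \notin |\Omega|}
  \\[1em]
  \infer[\ms{match}]
    {\mb{match}\ s\ \mb{with}\ (p_i \Rightarrow e_i)_i \dashv \Omega_L\,\Omega_M\,\Omega_R}
    {s \dashv \Omega_M & e_i \dashv \Omega_L\,p_i\,\Omega_R
      & |p_i| \cap |\Omega_L\,\Omega_R| = \emptyset & (\mbox{all } i)}
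  \\[1em]
  \infer[\ms{struct}]{e \dashv \Omega'}{e \dashv \Omega & \Omega \gg_{\Vis(e)} \Omega'}
\end{array}
\]
\caption{Ordered Natural Deduction on Skeletons}
\label{fig:rules}
\end{figure}

\emph{Proof checking} is the problem of deciding whether $e \dashv \Theta$, given
a skeleton $e$ and a normal context $\Theta$.  The procedure
of~\cite[Sect.~3.2]{Roshal26} solves it by computing all such $\Theta$.  We write
$n$ for the size of the input.  The \emph{width} $w$ of $e$ is the maximum, over
its subterms, of the number of free variables that are not fully mobile.

We first dispose of the variables that are not free.

\begin{lemma}[Strengthening]
  \label{lem:strengthen}
  Suppose $e \dashv \Omega$.
  \begin{enumerate}
  \item $\FV(e) \subseteq |\Omega| \subseteq \Vis(e)$, and every variable of
    $|\Omega| \setminus \FV(e)$ admits weakening.
  \item If $x \in |\Omega| \setminus \FV(e)$ and $\Omega'$ results from deleting
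    all occurrences of $x$ in $\Omega$, then $e \dashv \Omega'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part 1 is by induction on the derivation.  A structural step never removes a
  variable entirely, and it adds only variables of $\Vis(e)$ that admit
  weakening.  In a logical rule with premises, the variables of the conclusion's
  context are those of the premises minus the bound ones, and the same holds for
  the free variables.  The mode of each premise is at least that of the
  conclusion, except in $\up I$, where the side condition gives
  $|\Omega| \subseteq \Vis(e)$.

  For part 2, delete $x$ from every context in the derivation.  There is no use
  of $\ms{hyp}$ on $x$, structural steps on $x$ become trivial, and all other
  inferences remain valid. \qed
\end{proof}

Let $\Ord(e)$ be the set of orderings $\Theta$ of $\FV(e)$ with
$e \dashv \Theta$.  By the lemma and weakening, for every normal $\Theta$ we have
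\begin{equation}
  \label{eq:free}
  e \dashv \Theta \quad\mbox{iff}\quad
  \begin{array}[t]{l}
    \Theta|_{\FV(e)} \in \Ord(e), \mbox{ and all variables of } |\Theta| \setminus \FV(e) \\
    \mbox{lie in } \Vis(e) \mbox{ and admit weakening.}
  \end{array}
\end{equation}

\section{Context Reduction}
\label{sec:reduction}

A reduction may interleave the five structural rules in many ways.  We show that
when the result is normal, only one choice matters: which occurrence of each
variable survives.

\subsection{Rigid Pairs and Witnesses}

A pair $(x,y)$ of distinct variables is \emph{rigid} if
$\rmove \notin \sigma(x)$ and $\lmove \notin \sigma(y)$.  These are exactly the
pairs for which mobility cannot turn $x\,y$ into $y\,x$.  For example, if an
authorization $x$ may only move left and a protected operation $y$ may only move
right, as in~\cite[Sect.~5]{Roshal26}, then $(x,y)$ is rigid and $(y,x)$ is not.
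Note that if $(x,y)$ and $(y,z)$ are rigid and $x \neq z$, then $(x,z)$ is rigid.

An occurrence of $x$ in a context is \emph{eligible} if
\begin{itemize}
\item it is the last occurrence of $x$ or $\lcontr \in \sigma(x)$, and
\item it is the first occurrence of $x$ or $\rcontr \in \sigma(x)$.
\end{itemize}
All other occurrences of $x$ can then be contracted into it.  An eligible
occurrence remains eligible in any subword that contains it.

Let $\Theta$ be normal and $|\Omega| \subseteq |\Theta|$.  A \emph{witness} for
$(\Omega, \Theta)$ assigns to each $x \in |\Omega|$ the position $\pi(x)$ of an
eligible occurrence of $x$ in $\Omega$, such that
\[
  \mbox{if $(x,y)$ is rigid and $\pi(x) < \pi(y)$, then $x <_\Theta y$.}
\]

\begin{theorem}[Characterization of Reduction]
  \label{thm:reduction}
  Let $\Theta$ be normal.  Then $\Omega \gg_V \Theta$ if and only if
  \begin{enumerate}
  \item $|\Omega| \subseteq |\Theta|$, and all variables of
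    $|\Theta| \setminus |\Omega|$ lie in $V$ and admit weakening, and
  \item there is a witness for $(\Omega, \Theta)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume both conditions.  Contract each variable into the occurrence chosen by
  the witness.  Then sort the result into the order of $\Theta$ by repeatedly
  swapping an adjacent pair $x\,y$ with $y <_\Theta x$.  Such swaps create no
  inversions, so this pair had $\pi(x) < \pi(y)$.  It is therefore not rigid, and
  the swap is a mobility step.  Finally, insert the missing variables by
  weakening.

  Conversely, assume $\Omega \gg_V \Theta$.  Condition 1 is immediate from the
  rules.  We construct a witness by induction on the number of steps, the case
  of zero steps being trivial.  Let the first step
  $\Omega \longrightarrow \Omega'$ act on $x$, and let $\pi'$ be a witness for
  $(\Omega', \Theta)$.  The two contexts agree after deleting $x$, so for each
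  other variable we let $\pi$ choose the same occurrence as $\pi'$.  If
  $x \notin |\Omega|$, we are done.

  Otherwise, let the \emph{rank} of an occurrence of $x$ be the number of
  occurrences of other variables to its left, and let $\rho'$ be the rank of
  $\pi'(x)$.  It suffices to find an eligible occurrence $\pi(x)$ in $\Omega$
  whose rank $\rho$ satisfies
  \begin{equation}
    \label{eq:rank}
    \rho' \leq \rho \ \mbox{ if } \rmove \notin \sigma(x),
    \qquad
    \rho' \geq \rho \ \mbox{ if } \lmove \notin \sigma(x).
  \end{equation}
  Indeed, if $(x,y)$ is rigid and $\pi(x) < \pi(y)$, then $\rho' \leq \rho$ gives
  $\pi'(x) < \pi'(y)$ and hence $x <_\Theta y$.  Rigid pairs $(y,x)$ are
  symmetric.
  \begin{description}
  \item[Case:] $x$ admits no contraction.  Since it has an eligible occurrence
    in $\Omega'$, it occurs there once.  As $x \in |\Omega|$, the step is not a
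    weakening, so it is a move.  The only occurrence of $x$ in $\Omega$
    satisfies~\eqref{eq:rank}.
  \item[Case:] $x$ admits $\lcontr$ but not $\rcontr$.  Then $\pi'(x)$ is the
    first occurrence in $\Omega'$, and we choose the first occurrence in
    $\Omega$.  By~\eqref{eq:closure}, $\rmove \notin \sigma(x)$.  None of
    $\weak$, $\lcontr$, and $\lmove$ increases the rank of the first occurrence,
    so $\rho' \leq \rho$.  If $\lmove \notin \sigma(x)$, then also
    $\weak \notin \sigma(x)$ by~\eqref{eq:closure}.  The step is then $\lcontr$,
    and $\rho' = \rho$.
  \item[Case:] $x$ admits $\rcontr$ but not $\lcontr$.  This is symmetric.
  \item[Case:] $x$ admits both contractions, so every occurrence is eligible.
    If the step is a weakening, then $x$ is fully mobile by~\eqref{eq:closure}
    and \eqref{eq:rank} is vacuous.  Otherwise we choose the occurrence in
    $\Omega$ that becomes $\pi'(x)$.  The step changes its rank only by moving it
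    in a permitted direction. \qed
  \end{description}
\end{proof}

\begin{corollary}[Deciding Reduction]
  \label{cor:linear}
  For normal $\Theta$, the relation $\Omega \gg_V \Theta$ is decidable with a
  linear number of operations on tables indexed by variables.
\end{corollary}
\begin{proof}
  Check condition 1 and list the eligible positions of each variable, counting
  from $1$.  The condition on a witness says that $\pi(y) < \pi(x)$ whenever
  $y <_\Theta x$, $\lmove \notin \sigma(y)$, and $\rmove \notin \sigma(x)$.
  Process the variables of $|\Omega|$ in the order of $\Theta$.  Let $t$ be the
  largest position chosen so far for a variable without $\lmove$, initially $0$.
  For the next variable $x$, choose its first eligible position if
  $\rmove \in \sigma(x)$, and its first eligible position after $t$ otherwise.
  Fail if there is none.  A successful run yields a witness.  If any witness
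  $\pi$ exists, then by induction the position chosen for each $x$ exists and is
  at most $\pi(x)$, so the run succeeds. \qed
\end{proof}

\subsection{Tight Inferences}

Next we bound the contexts that are needed inside a derivation.  The
\emph{parts} of an instance of a logical rule are $\Omega_1$ and $\Omega_2$ for
$\ms{concat}$, $\Omega_M$ and $\Omega_L\,\Omega_R$ for $\ms{match}$, and $\Omega$
for the other rules with premises.  The context of each premise consists of one
part and the variables that the rule binds in that premise.  The \emph{support}
of a part is the set of variables that are free in some premise using that part
and are not bound by the rule.

An instance is \emph{tight} if each part is an ordering of its support.  In
particular, $\ms{hyp}$ and $\one I$ are tight.  The premises of a tight instance
have normal contexts.  Its conclusion $e \dashv \Omega$ has $|\Omega| = \FV(e)$,
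and no variable occurs in $\Omega$ more than twice.

\begin{lemma}[Tight Instances Suffice]
  \label{lem:tight}
  Let $\Theta$ be normal.  Then $e \dashv \Theta$ if and only if the last rule
  of $e$ has a tight instance with derivable premises and a conclusion
  $e \dashv \Omega$ such that $\Omega \gg_{\Vis(e)} \Theta$.
\end{lemma}
\begin{proof}
  From right to left this is immediate.  For the converse, take the last logical
  inference in a derivation of $e \dashv \Theta$.  Its conclusion $\Omega$
  reduces to $\Theta$, so there is a witness $\pi$ for $(\Omega,\Theta)$.

  We first make the parts normal.  For each part and each variable $x$ in it, we
  select an occurrence that is eligible within the part.  If $\pi(x)$ lies in
  the part, we select it.  Otherwise $x$ occurs at least twice in $\Omega$ and
  has an eligible occurrence, so it admits a contraction.  Then its first or its
  last occurrence in the part will do.  In each premise we contract all
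  variables of the part into the selected occurrences.  Premises that share a
  part are treated alike, so the rule still applies.  The new conclusion
  $\Omega'$ is a subword of $\Omega$ containing all the occurrences chosen by
  $\pi$.  These still form a witness, so $\Omega' \gg_{\Vis(e)} \Theta$ by
  Theorem~\ref{thm:reduction}.

  Now delete from each part the variables outside its support.  By
  Lemma~\ref{lem:strengthen} the premises remain derivable, and the deleted
  variables lie in $\Vis(e)$ and admit weakening.  The conclusion of the
  resulting tight instance therefore reduces to $\Omega'$ by weakening, and then
  to $\Theta$.  Both transformations only delete occurrences, so they preserve
  the side conditions. \qed
\end{proof}

\section{Algorithms for Proof Checking}
\label{sec:algorithms}

The bounds in this section hold even if the mode theory is part of the input.

\subsection{Arbitrary Skeletons}

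\begin{theorem}[Upper Bounds]
  \label{thm:upper}
  Proof checking is in NP, and it is solvable in time
  $(w!)^3\, n^{O(1)} = 2^{O(w \log w)}\, n^{O(1)}$.
\end{theorem}
\begin{proof}
  A certificate consists of a tight instance for each subterm, so it has
  polynomial size.  We check the side conditions, and we check by
  Corollary~\ref{cor:linear} that each conclusion reduces to the context required
  by the parent instance, or to $\Theta$ at the root.  By Lemma~\ref{lem:tight}
  and induction on $e$, a certificate exists exactly when $e \dashv \Theta$.

  For the time bound, fix an order on the fully mobile variables.  Call an
  ordering \emph{standard} if its fully mobile variables come first, in that
  order.  Moving a fully mobile variable does not affect derivability, so
  $\Ord(e)$ is determined by its standard members, of which there are at most
  $w!$.  We tabulate these for all subterms, starting from the leaves.
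  By~\eqref{eq:free}, the table of a subterm decides in polynomial time whether
  that subterm has a given normal context.

  In Lemma~\ref{lem:tight} we may assume that every part is standard and, for
  $\ms{match}$, that $\Omega_R$ has no fully mobile variable.  The moves that
  achieve this can be made in the premises and undone in the conclusion.  Every
  support is a subset of $\FV(e)$, so at most $(w+1)(w!)^2$ instances remain.  We
  test each of them against each standard ordering of $\FV(e)$. \qed
\end{proof}

\subsection{Tame Skeletons}

For a large class of skeletons, the whole table can be replaced by one partial
order.  We call a skeleton \emph{tame} if
\begin{description}
\item[(T1)] in each use of $\ms{match}$, the mode of the conclusion is mobile or
  the mode of the scrutinee is fully mobile, and
\item[(T2)] no bicontractive variable is free in both premises of a use of
  $\ms{concat}$.
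\end{description}
A normal context $\Theta$ \emph{respects} a relation $R$ if $x <_\Theta y$ for
all $(x,y) \in R$.

\begin{theorem}[Principal Orders]
  \label{thm:tame}
  Let $e$ be tame.  Then $\Ord(e)$ is either empty or the set of linear
  extensions of a strict partial order $\Prec(e)$ on $\FV(e)$ that consists of
  rigid pairs.  In polynomial time we can decide which is the case and compute
  $\Prec(e)$.  Hence proof checking for tame skeletons takes polynomial time.
\end{theorem}
\begin{proof}
  We proceed by recursion on $e$, where to \emph{fail} means to report
  $\Ord(e) = \emptyset$.  We fail if an immediate subterm fails or one of the
  following is violated.
  \begin{description}
  \item[(U1)] $\FV(e) \subseteq \Vis(e)$.
  \item[(U2)] In a tight instance, each variable that is in the context of a
    premise $e'$ but not in $\FV(e')$ lies in $\Vis(e')$ and admits weakening.
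  \item[(U3)] Each variable in the supports of two parts admits a contraction.
  \end{description}
  These conditions concern only sets of variables, which are the same in all
  tight instances.  They are necessary by Lemmas~\ref{lem:strengthen}
  and~\ref{lem:tight} and Theorem~\ref{thm:reduction}.  Assume they hold.  Then
  (U1) gives the side condition of $\up I$.  By (U2) and~\eqref{eq:free}, a
  premise $e'$ of a tight instance is derivable exactly when its context respects
  $\Prec(e')$.

  In each case below we fail or find a set $R$ of rigid pairs such that
  $\Ord(e)$ consists of the orderings of $\FV(e)$ that respect $R$.  We then
  fail if $R$ has a cycle.  Otherwise $\Prec(e)$ is the transitive closure of
  $R$, which again consists of rigid pairs.  We use Lemma~\ref{lem:tight}
  throughout, along with a consequence of Theorem~\ref{thm:reduction}:
  \begin{description}
  \item[$(*)$] If $(x,y)$ is rigid, and $x$ and $y$ each occur once in $\Omega$
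    with $x$ first, then $x <_\Theta y$ in every normal $\Theta$ to which
    $\Omega$ reduces.
  \end{description}

  \begin{description}
  \item[Case:] $\ms{hyp}$ or $\one I$.  Take $R = \emptyset$.

  \item[Case:] $\ms{unary}$ or ${\with}I$.  Let $R$ be the union of the orders of
    the premises.  The conclusions of tight instances with derivable premises
    are the orderings that respect $R$.  By $(*)$, reduction yields no further
    orderings of $\FV(e)$.

  \item[Case:] $e = \lambda^{\rightarrow} x.\,e'$.  If $\Prec(e')$ contains a pair
    $(x,y)$, then no context $\Omega\,x$ respects it, and we fail.  Otherwise let
    $R$ be the restriction of $\Prec(e')$ to $\FV(e)$.  Then $\Omega\,x$ respects
    $\Prec(e')$ exactly when $\Omega$ respects $R$, and we conclude by $(*)$ as
    before.  The case of $\lambda^{\leftarrow}$ is symmetric.

  \item[Case:] $\ms{match}$, with scrutinee $s$ and branches $e_i$.  Let $Y$
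    consist of $\FV(s)$ and the variables of the $p_i$.  No rigid pair of
    variables from $\FV(e) \cup Y$ involves a member of $Y$.  This follows from
    (T1) and monotonicity.  If the mode of $e$ is mobile, all these variables
    share a direction of mobility, so no pair is rigid.  If the mode of $s$ is
    fully mobile, so is each member of $Y$.

    Thus $\Prec(s)$ is empty, and $R = \bigcup_i \Prec(e_i)$ does not mention $Y$.
    A tight instance has derivable premises exactly when $\Omega_L\,\Omega_R$
    respects $R$.  The variables in $R$ occur once in its conclusion, so by $(*)$
    every member of $\Ord(e)$ respects $R$.

    Conversely, let $\Theta$ be an ordering of $\FV(e)$ that respects $R$.  Take
    $\Omega_L$ empty, and let $\Omega_M$ and $\Omega_R$ be the restrictions of
    $\Theta$ to the two supports.  By (U3) each variable has an eligible
    occurrence in $\Omega_M\,\Omega_R$.  Any choice of these is a witness, since
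    variables in rigid pairs occur only in $\Omega_R$, in the order of $\Theta$.

  \item[Case:] $e = e_1 * e_2$.  We partition $\FV(e)$ into sets
    $S_i \subseteq \FV(e_i)$.  A variable that is free only in $e_i$ goes into
    $S_i$.  A shared variable admits a contraction by (U3).  If $\lcontr$ is its
    only contraction it goes into $S_1$, and if $\rcontr$ is, into $S_2$.  If it
    admits both, then it is mobile by (T2) and~\eqref{eq:closure}.  It goes into
    $S_1$ if it admits $\rmove$, and into $S_2$ otherwise.  Let
    \[
      R = \Prec(e_1)|_{S_1} \cup \Prec(e_2)|_{S_2}
          \cup \{(x,y) \in S_1 \times S_2 \mid (x,y) \mbox{ is rigid}\}.
    \]
    Given a tight instance with conclusion $\Omega_1\,\Omega_2$, let $\pi_0$
    choose for each $x \in S_i$ its occurrence in $\Omega_i$.  These occurrences
    are eligible.

    Suppose the premises are derivable and $\pi$ is a witness for
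    $(\Omega_1\,\Omega_2, \Theta)$.  It can differ from $\pi_0$ only on shared
    variables with both contractions.  By the choice of the partition,
    $\pi_0(x) < \pi(x)$ implies $\rmove \in \sigma(x)$, and $\pi_0(x) > \pi(x)$
    implies $\lmove \in \sigma(x)$.  Each $(x,y) \in R$ is rigid and has
    $\pi_0(x) < \pi_0(y)$, so
    \[
      \pi(x) \leq \pi_0(x) < \pi_0(y) \leq \pi(y).
    \]
    Hence $x <_\Theta y$, and $\Theta$ respects $R$.

    Conversely, let $\Theta$ be an ordering of $\FV(e)$ that respects $R$.  The
    union of $\Prec(e_i)$ with the linear order $\Theta|_{S_i}$ is acyclic.  Indeed,
    by transitivity a shortest cycle would not have two consecutive edges from
    $\Prec(e_i)$, so it would lie within $S_i$, where all edges agree with
    $\Theta$.  Let $\Omega_i$ be an ordering of $\FV(e_i)$ that respects this
    union.  Then $e_i \dashv \Omega_i$.  Moreover $\pi_0$ is a witness for
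    $(\Omega_1\,\Omega_2, \Theta)$, because it orders each $S_i$ as $\Theta$ does
    and the rigid pairs in $S_1 \times S_2$ belong to $R$.
  \end{description}
  Each subterm requires a few operations on sets and relations over at most $n$
  variables, including one transitive closure.  The last claim follows
  from~\eqref{eq:free}. \qed
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We now show that neither (T1) nor (T2) can be dropped.  Both reductions go
through a small language of constraints on orderings.

\subsection{Order Formulas}

\emph{Order formulas} are given by
\[
  \varphi, \psi ::= N(c; a, b) \mid \varphi \wedge \psi \mid \exists x.\,\varphi
\]
where $a$, $b$, $c$ are distinct variables and bound variables are fresh.  Let
$\Theta$ be an ordering of a set that includes the free variables of the formula.
It satisfies $N(c;a,b)$ if $c$ does not lie between $a$ and $b$, and a
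conjunction if it satisfies both conjuncts.  It satisfies $\exists x.\,\varphi$
if $x$ can be inserted into $\Theta$ so that the result satisfies $\varphi$.  A
closed formula is \emph{true} if the empty ordering satisfies it.  The
\emph{height} of a formula is that of its syntax tree.

Satisfiability of such non-betweenness constraints is known to be
NP-complete~\cite{Guttmann06}.  We also need to control the height, so we start
from a different problem.  In \textsc{$k \times k$ Clique} we are given a graph
$G$ on $\{1,\ldots,k\}^2$ and ask for a function $f$ such that the vertices
$(i, f(i))$ for $1 \leq i \leq k$ form a clique.  Lokshtanov, Marx, and
Saurabh~\cite{Lokshtanov18} prove that, assuming ETH, this problem has no
algorithm with running time $2^{o(k \log k)}$.  (ETH asserts that for some
$\delta > 0$, 3-SAT with $v$ variables is not solvable in time
$O(2^{\delta v})$.)  The problem is also NP-hard, by reduction from
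3-colorability.  Given a graph $H$ on $\{1,\ldots,k\}$ with $k \geq 3$, join
$(i,a)$ and $(j,b)$ for $i \neq j$ and $a, b \leq 3$, unless $a = b$ and $ij$ is
an edge of $H$.

\begin{lemma}[Cliques as Order Formulas]
  \label{lem:formula}
  From an instance $G$ of \textsc{$k \times k$ Clique} we can compute in
  polynomial time a closed order formula $\varphi_G$ of height $O(k)$ that is
  true if and only if $G$ is a positive instance.
\end{lemma}
\begin{proof}
  Write $[a < b]$ for the truth value of $a <_\Theta b$.  Then $N(c;a,b)$ says
  that $[a < c] = [b < c]$.  We define three abbreviations, with $z_5 = z_1$ in
  the last.
  \begin{align*}
    B(a,b,c) &= N(a;b,c) \wedge N(c;a,b) \\
    E(a,b;z,z') &= \exists u.\, N(b;a,u) \wedge N(u;b,z') \wedge N(z';u,z) \\
    D(a_1,b_1;\ldots;a_4,b_4) &= \exists z_1 z_2 z_3 z_4.\,
      \textstyle\bigwedge_{i=1}^4 E(a_i,b_i;z_i,z_{i+1})
  \end{align*}
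  The formula $B$ says that $b$ lies between $a$ and $c$.  The body of $E$ says
  that $[a<b] = [u<b] = [u<z'] = [z<z']$.  So $E$ implies $[a<b] = [z<z']$.  The
  converse holds as well: place $u$ first if both are true, and last if both are
  false.  An orientation of a cycle extends to a linear order exactly when its
  edges do not all point the same way around the cycle.  Hence $D$ says that the
  four values $[a_i < b_i]$ are not all equal.

  The formula $\varphi_G$ quantifies over $d_0, \ldots, d_k$ and
  $x_1, \ldots, x_k$.  Its body is a balanced conjunction of
  \begin{enumerate}
  \item $B(d_{a-1}, d_a, d_{a+1})$ for $0 < a < k$,
  \item $B(d_0, x_i, d_k)$ for $1 \leq i \leq k$, and
  \item $D(d_{a-1}, x_i;\, x_i, d_a;\, d_{b-1}, x_j;\, x_j, d_b)$ for all
    nonadjacent vertices $(i,a)$ and $(j,b)$ with $i \neq j$.
  \end{enumerate}
  There are $O(k^4)$ conjuncts, so the height is $2k + O(\log k)$.  The first
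  group says that the $d_a$ are increasing or decreasing.  Satisfaction is
  invariant under reversing the ordering, so we may assume that they increase.
  The second group then says that each $x_i$ lies between $d_{f(i)-1}$ and
  $d_{f(i)}$ for a unique $f(i)$, and every function $f$ arises in this way.  In
  a conjunct of the third group, the first two comparisons cannot both be false.
  The conjunct therefore fails exactly when all four are true, that is, when
  $f(i) = a$ and $f(j) = b$.  So the third group says that $f$ selects a
  clique. \qed
\end{proof}

\subsection{Positive Eliminations at an Immobile Mode}

The rule $\one E$ inserts the context of its scrutinee as a block, which
expresses non-betweenness.  The rule ${\oplus}E$ with a closed scrutinee
expresses both conjunction and quantification.

\begin{lemma}[Encoding with Sums]
  \label{lem:sums}
  Let $r$ be an immobile mode.  From a closed order formula $\varphi$ of height
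  $h$ we can compute in polynomial time a closed skeleton $e$ such that
  $e \dashv \cdot$ if and only if $\varphi$ is true.  It uses only the
  propositions $\one_r$ and $\one_r \oplus \one_r$, and has at most $h$ variables
  in scope at any point.
\end{lemma}
\begin{proof}
  All variables have type $\one_r$.  We write $s; e$ for the use of $\one E$
  with scrutinee $s$ and branch $e$.  For a set $X = \{x_1,\ldots,x_j\}$, we write
  $X; e$ for $x_1; (\cdots (x_j; e))$.  We write
  $\mb{new}\ x.\,(e_1 \mid e_2)$ for the use of ${\oplus}E$ whose scrutinee is the
  closed term $\ms{in}_1\,()$ of type $\one_r \oplus \one_r$ and whose branches
  $e_1$ and $e_2$ both bind $x$.  For a set $X$ that includes the free variables
  of $\varphi$, we define a skeleton $T_X(\varphi)$ of type $\one_r$ whose set of
  free variables is $X$.
  \begin{align*}
    T_X(N(c;a,b)) &= (X \setminus \{a,b,c\});\, ((a;b);c) \\
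    T_X(\varphi \wedge \psi) &= \mb{new}\ z.\,(z; T_X(\varphi) \mid z; T_X(\psi))
      && (z \mbox{ fresh}) \\
    T_X(\exists x.\,\varphi) &= \mb{new}\ x.\,(T_{X \cup \{x\}}(\varphi) \mid X; x)
  \end{align*}
  In each use of $\ms{match}$ here, the two supports are disjoint, all branches
  have the same free variables, and every bound variable is used.  So in a tight
  instance, each context is an ordering of the free variables of its term.  Since
  $r$ is immobile, all pairs are rigid, and by Theorem~\ref{thm:reduction} an
  ordering reduces to no other ordering of the same set.  Whatever weakening or
  contraction $r$ may admit, Lemma~\ref{lem:tight} therefore gives the following
  for these subterms.
  \begin{align*}
    \Ord(s;e) &= \{\Omega_L\,\Omega_M\,\Omega_R \mid
      \Omega_M \in \Ord(s),\ \Omega_L\,\Omega_R \in \Ord(e)\} \\
    \Ord(\mb{new}\ x.\,(e_1 \mid e_2)) &= \{\Omega_L\,\Omega_R \mid
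      \Omega_L\,x\,\Omega_R \in \Ord(e_1) \cap \Ord(e_2)\}
  \end{align*}
  In particular, $\Ord(y;e)$ is obtained by inserting $y$ anywhere into the members
  of $\Ord(e)$.

  We claim that $\Ord(T_X(\varphi))$ is the set of orderings of $X$ that satisfy
  $\varphi$, by induction on $\varphi$.  For $N(c;a,b)$ we have
  $\Ord((a;b);c) = \{abc, bac, cab, cba\}$, and the other variables are inserted
  freely.  For a conjunction, $z$ is inserted freely and removed again, which
  leaves $\Ord(T_X(\varphi)) \cap \Ord(T_X(\psi))$.  For a quantifier, $\Ord(X;x)$
  contains all orderings of $X \cup \{x\}$, so we obtain the members of
  $\Ord(T_{X \cup \{x\}}(\varphi))$ with $x$ deleted.

  Take $e = T_\emptyset(\varphi)$.  Each node of $\varphi$ contributes $O(h)$
  inferences and extends the scope by at most one variable. \qed
\end{proof}

\subsection{Contraction in Both Directions}

At a bicontractive mode, the choice of a surviving occurrence can take over the
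role of the positive eliminations.

\begin{lemma}[Encoding with Contraction]
  \label{lem:contraction}
  Let $r$ be a bicontractive mode.  From a closed order formula $\varphi$ of
  height $h$ we can compute in polynomial time a closed skeleton $e$ such that
  $e \dashv \cdot$ if and only if $\varphi$ is true.  It uses only
  $\ms{hyp}$, ${\fuse}I$, ${\with}I$, and ${\rightimp}I$, all at mode $r$, and has
  at most $h$ variables in scope at any point.
\end{lemma}
\begin{proof}
  All variables have the same atomic type of mode $r$.  For a nonempty word $u$
  of variables, let $\ms{tup}(u)$ be the nested pair of its letters, in order.
  Then $\ms{tup}(u) \dashv u$.  Contraction is the only structural rule, so every
  context derivable for $\ms{tup}(u)$ is a subword of $u$.  As every occurrence
  is eligible, $\Ord(\ms{tup}(u))$ consists of all orderings of $|u|$ that are
  subwords of $u$.

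  We again define a skeleton whose set of free variables is $X$.  In the first
  line, $U$ consists of $j$ copies of a fixed ordering of the $j$ variables in
  $X \setminus \{a,b,c\}$.
  \begin{align*}
    T'_X(N(c;a,b)) &= \ms{tup}(U\,c\,U\,a\,U\,b\,U\,a\,U\,c\,U) \\
    T'_X(\varphi \wedge \psi) &= \langle T'_X(\varphi), T'_X(\psi) \rangle \\
    T'_X(\exists x.\,\varphi) &= \lambda^{\rightarrow} x.\,(T'_{X \cup \{x\}}(\varphi), x)
  \end{align*}
  We show by induction that $\Ord(T'_X(\varphi))$ is the set of orderings of $X$
  that satisfy $\varphi$.  As before, all pairs are rigid, so an ordering reduces
  to no other ordering of the same set.
  \begin{description}
  \item[Case:] $N(c;a,b)$.  The orderings of $\{a,b,c\}$ that are subwords of
    $c\,a\,b\,a\,c$ are those with $c$ first or last.  The other variables can be
    placed anywhere, since every normal context over them is a subword of $U$.
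  \item[Case:] $\varphi \wedge \psi$.  Both premises have the free variables $X$,
    so Lemma~\ref{lem:tight} gives the intersection of their sets of orderings.
  \item[Case:] $\exists x.\,\varphi$.  Let $e' = T'_{X \cup \{x\}}(\varphi)$, and
    let $\Theta$ be an ordering of $X$.  By Lemma~\ref{lem:tight}, $\Theta$ is
    derivable for the abstraction exactly when $(e',x) \dashv \Theta\,x$.  By the
    same lemma, this holds exactly when $\Theta\,x$ is a subword of $\Theta'\,x$
    for some $\Theta' \in \Ord(e')$, that is, when $\Theta = \Theta'|_X$.
  \end{description}
  Take $e = T'_\emptyset(\varphi)$.  Each node of $\varphi$ contributes $O(h^2)$
  inferences, and the type of each subterm has size linear in that subterm. \qed
\end{proof}

\subsection{The Classification}

We can now assemble the main result.  Recall that mobility is understood after
closing the mode theory under~\eqref{eq:closure}.

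\begin{theorem}[Complexity of Proof Checking]
  \label{thm:main}
  Fix a mode theory.
  \begin{enumerate}
  \item Proof checking takes polynomial time if every mode is mobile, and is
    NP-complete otherwise.
  \item Proof checking for skeletons without positive eliminations takes
    polynomial time if no mode is bicontractive, and is NP-complete otherwise.
  \item Both problems are solvable in time $2^{O(w \log w)}\, n^{O(1)}$.  Assuming
    ETH, none of the NP-complete cases is solvable in time
    $2^{o(w \log w)}\, n^{O(1)}$.
  \end{enumerate}
  The lower bounds hold for closed skeletons that use a single mode, and even if
  $w$ is replaced by the largest number of variables in scope.
\end{theorem}
\begin{proof}
  Membership in NP and the upper bound in part 3 are Theorem~\ref{thm:upper}.  If
  every mode is mobile, then none is bicontractive and every skeleton is tame.
  If no mode is bicontractive, then every skeleton without positive eliminations
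  is tame.  Theorem~\ref{thm:tame} covers both cases.

  In the remaining cases we compose Lemma~\ref{lem:formula} with
  Lemma~\ref{lem:sums} for part 1, and with Lemma~\ref{lem:contraction} for part
  2.  This reduces \textsc{$k \times k$ Clique} in polynomial time to checking a
  closed skeleton of size $k^{O(1)}$ with $O(k)$ variables in scope, which proves
  NP-hardness.  A checker with running time $2^{o(w \log w)}\, n^{O(1)}$ would
  solve \textsc{$k \times k$ Clique} in time $2^{o(k \log k)}$, which contradicts
  ETH by~\cite{Lokshtanov18}. \qed
\end{proof}

\section{Discussion and Further Related Work}
\label{sec:conclusion}

Theorem~\ref{thm:main} strengthens the decidability theorem of Roshal and
Pfenning~\cite{Roshal26}, the work nearest to ours.  The calculus, the
implications~\eqref{eq:closure}, and the idea of computing sets of normal
contexts from the leaves are taken from their paper, and Lemma~\ref{lem:tight}
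refines their completeness theorem.  They also suggest postponing weakening and
treating fully mobile hypotheses separately.  The time bound in
Theorem~\ref{thm:upper} carries out both suggestions.  What we add is the
characterization of reduction, membership in NP, the principal orders, and the
lower bounds.  They further observe that context reduction can be used to decide
subsumption in the language of Gouni et al.~\cite{Gouni26}.
Corollary~\ref{cor:linear} tests reduction to a given normal context without
enumerating normal forms.

When every mode is mobile, all the orders $\Prec(e)$ are empty and only the
conditions (U1)--(U3) remain.  These amount to the tracking of variable usage in
the unordered algorithm of Jang et al.~\cite{Jang24}, so the new content of
Theorem~\ref{thm:tame} lies in mode theories with immobile modes.  Saffrich et
al.~\cite{Saffrich24} split contexts deterministically in a different type system
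that mixes ordered and unordered bindings.

Hardness results are well known for \emph{provability} in ordered logics.  It is
NP-complete for the Lambek calculus~\cite{Pentus06}, and undecidable once a
subexponential admits non-local contraction~\cite{Kanovich19}.  In our problem
every logical inference and every use of a hypothesis is given, and only the
contexts are unknown.  Among ordering problems, lower bounds of the form
$2^{o(k \log k)}$ were obtained by Kim and Gon\c{c}alves~\cite{Kim13} for
permutation constraints and by Dabrowski et al.~\cite{Dabrowski21} for
qualitative constraint calculi.  Lemma~\ref{lem:formula} follows the general
method of~\cite{Lokshtanov18} that underlies such results.

Two questions are not settled here.  Like~\cite{Roshal26}, we have left out the
nullary additives, which allow a hypothesis to be consumed without being free or
admitting weakening.  Also, both of our encodings use an additive rule to express
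conjunction, so they do not determine the complexity of skeletons with neither
$\oplus$ nor $\with$.

\begin{thebibliography}{99}

\bibitem{Benton94}
Benton, P.N.: A mixed linear and non-linear logic: Proofs, terms and models.
In: Computer Science Logic (CSL 1994). LNCS, vol.~933. Springer (1995)

\bibitem{Dabrowski21}
Dabrowski, K.K., Jonsson, P., Ordyniak, S., Osipov, G.: Solving infinite-domain
CSPs using the patchwork property. arXiv:2107.01428 (2021)

\bibitem{Girard87}
Girard, J.-Y.: Linear logic. Theoretical Computer Science \textbf{50}, 1--102
(1987)

\bibitem{Gouni26}
Gouni, H., Pfenning, F., Aldrich, J.: Security reasoning via substructural
dependency tracking. In: Principles of Programming Languages (POPL 2026)

\bibitem{Guttmann06}
Guttmann, W., Maucher, M.: Variations on an ordering theme with constraints.
In: IFIP International Conference on Theoretical Computer Science (TCS 2006).
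Springer (2006)

\bibitem{Jang24}
Jang, J., Roshal, S., Pfenning, F., Pientka, B.: Adjoint natural deduction.
In: Formal Structures for Computation and Deduction (FSCD 2024). LIPIcs,
vol.~299, article~15 (2024)

\bibitem{Kanovich19}
Kanovich, M., Kuznetsov, S., Nigam, V., Scedrov, A.: Subexponentials in
non-commutative linear logic. Mathematical Structures in Computer Science
\textbf{29}(8) (2019). arXiv:1709.03607

\bibitem{Kim13}
Kim, E.J., Gon\c{c}alves, D.: On exact algorithms for permutation CSP.
arXiv:1203.2801 (2012)

\bibitem{Lambek58}
Lambek, J.: The mathematics of sentence structure. American Mathematical Monthly
\textbf{65}(3), 154--170 (1958)

\bibitem{Lokshtanov18}
Lokshtanov, D., Marx, D., Saurabh, S.: Slightly superexponential parameterized
problems. SIAM Journal on Computing \textbf{47}(3) (2018). arXiv:1902.08723

\bibitem{Pentus06}
Pentus, M.: Lambek calculus is NP-complete. Theoretical Computer Science
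\textbf{357}, 186--201 (2006)

\bibitem{Polakow99}
Polakow, J., Pfenning, F.: Natural deduction for intuitionistic non-commutative
linear logic. In: Typed Lambda Calculi and Applications (TLCA 1999). LNCS,
vol.~1581. Springer (1999)

\bibitem{Pruiksma18}
Pruiksma, K., Chargin, W., Pfenning, F., Reed, J.: Adjoint logic. Unpublished
manuscript (2018)

\bibitem{Reed09}
Reed, J.: A judgmental deconstruction of modal logic. Unpublished manuscript
(2009)

\bibitem{Roshal26}
Roshal, S., Pfenning, F.: Ordered adjoint logic. arXiv:2605.19112 (2026)

\bibitem{Saffrich24}
Saffrich, H., Nishida, Y., Thiemann, P.: Law and order for typestate with
borrowing. arXiv:2408.14031 (2024)

\end{thebibliography}

\end{document}
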